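\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\tm}{t_{\rm mix}}
\newcommand{\tr}{t_{\rm rel}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{\bf Worst-Case Mixing Times of Logit Dynamics\\ for Strategic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a universal constant, the largest mixing time of the logit dynamics with inverse noise $\beta$ over all $n$-player potential games with maximum potential difference $\Delta\Phi$. It is $\Theta(e^{\beta\Delta\Phi}n\log n)$, whatever the number of strategies. This gives the optimal form of the main bound of Auletta, Ferraioli, Pasquale, Penna and Persiano.

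We then consider arbitrary games, with or without a potential, in which a player can change her own utility by at most $\delta$. Their worst-case mixing time grows as $\cosh^n(\beta\delta/2)$. We find its exact order for all $\beta$ when there are two strategies per player, and for $\beta\delta\le1/\log n$ in general. In particular, mixing in $O(n\log n)$ steps persists up to $\beta\delta\approx\sqrt{8\log\log n/n}$ and no further; it was known for potential games with $\beta\delta\le c/n$, where $c<1$.

Finally, we show that the two parameters together replace the exponent $\beta\Delta\Phi$ by an explicit smaller one, which is asymptotically optimal over their whole range.
\end{abstract}

\section{Introduction}
An equilibrium is a useful prediction for a system of selfish agents only if the agents reach it in reasonable time. In the \emph{logit dynamics} of Blume~\cite{blume}, a random player revises her strategy at each step, choosing each strategy with probability proportional to the exponential of $\beta$ times its utility. The equilibrium is the stationary distribution of this Markov chain, and the time needed to approach it is the \emph{mixing time} $\tm$.

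Auletta, Ferraioli, Pasquale, Penna and Persiano~\cite{afppp} gave the first bounds valid for all potential games. For $n$ players, at most $m$ strategies each, and a potential of range $\Delta\Phi$, their main theorem~\cite[Theorem~3.4]{afppp} reads
\begin{equation}\label{eq:old}
\tm(\eps)\le 2mn\,e^{\beta\Delta\Phi}\left(\log\frac1\eps+\beta\Delta\Phi+n\log m\right).
\end{equation}
They showed that the exponent is right as $\beta\to\infty$. They also proved that $\tm=O(n\log n)$ when $\beta\delta\le c/n$, where $c<1$ is a constant and $\delta$ is the largest change of utility that a player can obtain by moving alone. Two questions remain. (1)~What is the true worst case for a given $\beta\Delta\Phi$? (2)~How much smaller is it when single moves have a small effect?

We answer the first question in Section~\ref{sec:potential}. Every potential game satisfies
\[
\tm(\eps)=O\left(e^{\beta\Delta\Phi}\,n\log(n/\eps)\right),
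\]
and a game with two strategies per player attains this order for all $n$, $\beta$, $\Delta\Phi$ and $\eps\le1/4$.

In Section~\ref{sec:local} we bound the mixing time of \emph{every} game in terms of $d=\beta\delta$. The worst case turns out to be
\[
\Theta\left(n\log n+\frac{n\cosh^{2\lfloor n/2\rfloor}(d/2)}{1+\sqrt n\min\{d,1\}}\right).
\]
We prove this for all $d$ in games with two strategies, and for $d\le1/\log n$ with any number of strategies. In the remaining cases our upper and lower bounds differ by a factor $n^{O(d)}$. The lower bound is attained by potential games, so in these ranges games without a potential are no slower in the worst case.

In Section~\ref{sec:both} we answer the second question at the level of the exponent. Given both parameters, the exponent $\beta\Delta\Phi$ in~\eqref{eq:old} can be replaced by
\[
F=\min_{0\le\theta\le1}\left\{(1-\theta)\beta\Delta\Phi+n\log\cosh(\theta\beta\delta/2)\right\}.
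\]
More precisely, the logarithm of the worst-case mixing time is $F+O((1+F/n)\log n)$ for all values of the parameters.

\paragraph{Related works.}
Maddux, Ouhamma and Kamgarpour~\cite{mok} analyze general potential games through a log-Sobolev inequality. For potentials with values in $[0,1]$ and $m\ge4$ they obtain the mixing time bound $O(n^2m^5e^{4\beta}(\log\log m^n+\log\beta))$. The best general bound that we know of comes from the literature on Glauber dynamics. The perturbation argument of Holley and Stroock~\cite{hs}, applied to the tensorization of entropy as in Caputo, Menz and Tetali~\cite[Lemma~2.2]{cmt}, gives
\begin{equation}\label{eq:folk}
\tm=O\left(e^{\beta\Delta\Phi}\,n\log(n\log m+\beta\Delta\Phi)\right)
\end{equation}
when the constants are tracked. We regard~\eqref{eq:folk} as known and use its proof. Section~\ref{sec:potential} removes $m$ and $\beta\Delta\Phi$ from the logarithm and proves that what is left is necessary. Sections~\ref{sec:local} and~\ref{sec:both} can improve~\eqref{eq:folk} by an exponential factor. For example, if $\delta=1$, $\Delta\Phi=n/2$ and $\beta=n^{-1/2}$, then~\eqref{eq:folk} exceeds $e^{\sqrt n/2}$, while we obtain $O(n\log n)$.

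Several of our tools have close precedents. A sweep through all coordinates is used as a warm start in~\cite{ajkpv}. Section~\ref{sec:potential} also uses the spectral profile method of Goel, Montenegro and Tetali~\cite{gmt}, and a discrete form of localization by extreme points~\cite{ls,fg}. That squares of small biases are what matters is familiar for chains of infinite order, where it is proved with Hellinger integrals and block couplings~\cite{jop}. It is also familiar from the composition theorems of differential privacy. We use the reduction to randomized response of Kairouz, Oh and Viswanath~\cite{kov}, and the pairs of distributions in Lemma~\ref{le:flat} are the ``bounded range'' pairs studied by Dong, Durfee and Rogers~\cite{ddr}. The killing rule in Lemma~\ref{le:kill} is the one behind maximal couplings~\cite{griffeath}. For diffusions, Lipschitz perturbations go back to Aida and Shigekawa~\cite{as}.

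\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation and collects the tools. Sections~\ref{sec:potential}, \ref{sec:local} and~\ref{sec:both} treat the global variation, the local variation and the two together. In each of them the upper bound comes first. Section~\ref{sec:concl} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Games.}
A game $\G$ has $n\ge2$ players, finite strategy sets $S_i$, and utilities $u_i$ on the set of profiles $S=S_1\times\dots\times S_n$. Its \emph{local variation} is
\[
\delta=\max_{i,\x,a,a'}|u_i(a,\x_{-i})-u_i(a',\x_{-i})|.
\]
It is a \emph{potential game} with potential $\Phi$ if $u_i(a,\x_{-i})-u_i(a',\x_{-i})=\Phi(a',\x_{-i})-\Phi(a,\x_{-i})$ for all $i,\x,a,a'$. Its \emph{global variation} is then $\Delta\Phi=\max\Phi-\min\Phi\ge\delta$. Every function $\Phi$ is the potential of the game $u_i=-\Phi$.

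\paragraph{Logit dynamics.}
Let $P_i$ be the transition matrix that redraws $x_i$ from the distribution $\sigma_i(a\mid\x)\propto e^{\beta u_i(a,\x_{-i})}$. The logit dynamics is the chain $P=\frac1n\sum_iP_i$, and $\pi$ is its stationary distribution. We write $\tm(\eps)$ for the least $t$ such that $\tv{P^t(\x,\cdot)-\pi}\le\eps$ for all $\x$, and $\tm=\tm(1/4)$. The \emph{schedule} of a run is the sequence of selected players. It is \emph{complete} if it contains every player, which fails with probability at most $ne^{-t/n}$ for a run of length $t$. The last update of each player is her \emph{final update}.

\paragraph{Further notation.}
The letters $C,c$ denote positive universal constants that may change from line to line, and the constants in $O,\Omega,\Theta$ are universal too. We write $\pi(f)$ for the mean of $f$ under $\pi$. Throughout, $D$ is an upper bound on $\beta\Delta\Phi$, $d>0$ is an upper bound on $\beta\delta$, and
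\[
b=\log\cosh(d/2),\qquad B=nb,\qquad \ell=1+\sqrt n\min\{d,1\},\qquad n'=2\lfloor n/2\rfloor.
\]
We have $b\le\min\{d^2/8,d/2\}$, $b\ge d/2-\log2$, and $b\ge d^2/9$ for $d\le1$.

\subsection{Proof techniques}
The standard facts on Markov chains used here can be found in~\cite{lpw}.

\paragraph{Total variation.}
The function $t\mapsto\max_{\x,\y}\tv{P^t(\x,\cdot)-P^t(\y,\cdot)}$ is submultiplicative and bounds the distance from $\pi$. Hence, if it is at most $1-c$ at time $t$, then $\tm=O(t)$.

\paragraph{Variance and entropy.}
In a potential game $\pi\propto e^{-\beta\Phi}$ and each $P_i$ is an orthogonal projection in $L^2(\pi)$. So $P$ is self-adjoint with spectrum in $[0,1]$, and one step turns a density $f$ with respect to $\pi$ into $Pf$. Let
\begin{equation}\label{eq:energy}
\En(f)=n\,\pi\big(f\,(f-Pf)\big)=\sum_{i=1}^n\min_{h}\pi\big((f-h)^2\big),
\end{equation}
where in the $i$-th term $h$ ranges over the functions of $\x_{-i}$. The relaxation time is $\tr=\sup_f n\Var_\pi(f)/\En(f)$, over nonconstant $f$. For every density $f$,
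\begin{equation}\label{eq:rel}
\|P^tf-1\|_{L^2(\pi)}\le e^{-t/\tr}\|f\|_{L^2(\pi)},\qquad\text{and also}\qquad
\tm(\eps)\ge(\tr-1)\log\frac1{2\eps}.
\end{equation}
The form $\En(f)$ is a nonnegative combination of the squares $(f(\x)-f(\y))^2$. With at most two strategies per player it is the following sum over the edges of the Hamming graph:
\begin{equation}\label{eq:edges}
\En(f)=\sum_{\{\x,\y\}}\frac{\pi(\x)\pi(\y)}{\pi(\x)+\pi(\y)}\,(f(\x)-f(\y))^2 .
\end{equation}
We put $\Ent f=\pi(f\log f)-\pi(f)\log\pi(f)$. The next lemma is the argument of~\cite{hs,cmt}.

\begin{lemma}\label{le:hs}
Consider a potential game with $\beta\Delta\Phi\le D$.
\begin{enumerate}
\item[(a)] For $0\le\theta\le1$, the relaxation times at inverse noise $\beta$ and $\theta\beta$ satisfy $\tr^{\beta}\le e^{(1-\theta)D}\tr^{\theta\beta}$.
\item[(b)] For every density $f$ we have $\Ent(Pf)\le(1-e^{-D}/n)\Ent f$.
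\end{enumerate}
\end{lemma}
\begin{proof}
For $\psi\ge0$ consider the two quantities $\inf_{y}\pi(\psi(f,y))$, over constants $y$, and $\sum_i\inf_h\pi(\psi(f,h))$, with $h$ as in~\eqref{eq:energy}. If we replace $\pi$ by $\pi'$, their ratio changes by a factor of at most $\max(\pi/\pi')/\min(\pi/\pi')$. For $\psi(s,y)=(s-y)^2$ they are $\Var_\pi f$ and $\En(f)$, which gives~(a). For $\psi(s,y)=s\log(s/y)-s+y$ they are $\Ent f$ and $\sum_i(\Ent f-\Ent P_if)$. Under the uniform measure the first is at most the second, by the tensorization of entropy (see~\cite{cmt}). Hence $\Ent f\le e^D\sum_i(\Ent f-\Ent P_if)$, and~(b) follows from the convexity of $\Ent$.
\end{proof}

\paragraph{Flat distributions.}
Call a distribution $p$ on a finite set \emph{flat} if $\max p\le e^d\min p$. Every $\sigma_i(\cdot\mid\x)$ is flat. Mixtures and normalized weighted geometric means of flat distributions are flat.

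\begin{lemma}\label{le:flat}
Let $p,q$ be flat distributions on the same set, and let $G(w)=\log\sum_ap(a)^wq(a)^{1-w}$. Then
\[
\sum_a\frac{p(a)^2}{q(a)}\le\cosh^2d\qquad\text{and}\qquad 0\le-G(w)\le4b\,w(1-w)\quad\text{for }0\le w\le1.
\]
\end{lemma}
\begin{proof}
The ratio $\rho=p/q$ has mean $1$ under $q$ and lies in an interval $[y,e^{2d}y]$. Averaging $(\rho-y)(e^{2d}y-\rho)\ge0$ gives $q(\rho^2)\le(1+e^{2d})y-e^{2d}y^2\le\cosh^2d$.

H\"older's inequality gives $G\le0$ on $[0,1]$. For the last bound, let $p\ne q$. By concavity, $q(\rho^w)$ does not increase if we replace the law of $\rho$ by the law of mean $1$ on the two endpoints. So we may assume that $q$ and $p$ are two-point distributions with odds $e^x$ and $e^{x+2d}$. With $\varphi(s)=\log(1+e^s)$ we then have
\[
-G(w)=(1-w)\varphi(x)+w\varphi(x+2d)-\varphi(x+2dw)=\int g\,\varphi'',
\]
where $g$ is the tent function on $[x,x+2d]$ with apex at $x+2dw$ and height $2dw(1-w)$. The set where $g$ exceeds a fraction $1-\alpha$ of its height is an interval of length $2d\alpha$. Since $\varphi''$ is even and decreasing on $[0,\infty)$, its integral over that interval is at most $\varphi'(d\alpha)-\varphi'(-d\alpha)=\tanh(d\alpha/2)$. Thus $-G(w)\le2dw(1-w)\int_0^1\tanh(d\alpha/2)\,d\alpha=4b\,w(1-w)$.
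\end{proof}

\section{Potential games}\label{sec:potential}
Lemma~\ref{le:hs}(b) gives the bound we want once the entropy is polynomial in $n$. We show that this point is reached quickly, however large $m$ and $D$ are.

\subsection{The upper bound}
The first lemma removes the number of strategies.

\begin{lemma}\label{le:warm}
In a potential game, let $t\ge n\log(n/\eps)$ with $0<\eps<1$. Then $P^t(\x,\cdot)$ is within total variation distance $\eps$ of a distribution whose density $f$ satisfies $\pi(f^2)\le e^{2nd}$.
\end{lemma}
\begin{proof}
Fix a complete schedule, let $\nu$ be the law of the last profile, and number the players in the order of their final updates. The $k$-th final update is flat given the whole past, and the past determines the final strategies of players $1,\dots,k-1$. So $\nu(x_k=\cdot\mid x_1,\dots,x_{k-1})$ is flat. The same conditional distribution of $\pi$ is a mixture of distributions $\sigma_k$, so it is flat too. Summing out the coordinates from last to first with Lemma~\ref{le:flat}, we get $\sum_\y\nu(\y)^2/\pi(\y)\le\cosh^{2n}d\le e^{2nd}$. By convexity this bound survives averaging over complete schedules, and these have probability at least $1-\eps$.
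\end{proof}

The second lemma says that the chain leaves very small sets in much less than $e^D$ steps.

\begin{lemma}\label{le:small}
In a potential game, let $u\ge n\log4$ and let $g$ be a function with $\pi(g\ne0)\le e^{-u}$. Then
\[
\pi(g^2)\le R(u)\,\En(g),\qquad\text{where}\quad R(u)=4n2^n\left(1+2e^{D-u/(2n)}\right).
\]
\end{lemma}
\begin{proof}
Put $K=e^D$ and $a=e^{-u}\le4^{-n}$. We prove the statement for all measures $\pi\propto e^{-\beta\Phi}\mu$, where $\mu$ is a product probability measure and $\En$ is the right-hand side of~\eqref{eq:energy}.

\emph{Reduction to two strategies.} The hypothesis is the inequality $\sum_\x\mu(\x)e^{-\beta\Phi(\x)}(1_{g(\x)\ne0}-a)\le0$, which is linear in each marginal of $\mu$. The vertices of a simplex cut by one half-space have at most two nonzero coordinates. Decomposing one marginal at a time, we can therefore write $\mu$ as a mixture of product measures that satisfy the hypothesis and whose marginals have at most two atoms. Let $Z=\mu(e^{-\beta\Phi})$. Then $Z\pi(g^2)$ is linear in $\mu$, while $Z\En(g)$ is a sum of minima of linear functions of $\mu$, hence concave. So it suffices to treat the components, and we assume that $|S_i|\le2$ and $\mu>0$.

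\emph{Two strategies.} Let $\oo$ maximize $\mu$ and let $\x^*$ maximize $\pi$. Then $\mu(\oo)\ge2^{-n}$ and $\pi(\x^*)\ge2^{-n}>a$, so $g(\x^*)=0$. For all profiles we have $\pi(\z)\ge\mu(\z)/K$ and $\pi(\z)/\pi(\z')\ge\mu(\z)/(K\mu(\z'))$.

Take $\x$ with $g(\x)\ne0$, so that $\pi(\x)\le a$. Walk from $\x$ to $\oo$ by switching the coordinates in which they differ, starting with the one that has the largest ratio $\mu_i(o_i)/\mu_i(x_i)$. Then walk from $\oo$ to $\x^*$ along a shortest path. We claim that every $\z\ne\x$ on this walk satisfies
\[
\pi(\z)\ge\kappa\,\pi(\x),\qquad\text{where}\quad\kappa=a^{-1/(2n)}/(2K).
\]
There are three cases.
\begin{itemize}
\item On the second leg $\mu(\z)\ge\mu(\x^*)$, so $\pi(\z)\ge2^{-n}/K\ge a^{-1/2}\pi(\x)/K$.
\item On the first leg, if $\mu(\x)\ge a^{1/2}$, then $\pi(\z)\ge\mu(\x)/K\ge a^{-1/2}\pi(\x)/K$.
\item On the first leg, if $\mu(\x)<a^{1/2}$, then $\mu(\z)/\mu(\x)\ge(\mu(\oo)/\mu(\x))^{1/n}\ge a^{-1/(2n)}/2$.
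\end{itemize}
This proves the claim. After erasing loops we have a path of at most $2n$ edges, each with weight at least $\frac12\min\{1,\kappa\}\pi(\x)$ in~\eqref{eq:edges}. By Cauchy--Schwarz, $\pi(\x)g(\x)^2\le4n(1+1/\kappa)\En(g)$. Now sum over the at most $2^n$ profiles $\x$.
\end{proof}

\begin{theorem}\label{th:ub}
For every $n$-player potential game, every $\beta\ge0$ and every $0<\eps\le1/4$,
\[
\tm(\eps)=O\left(e^{\beta\Delta\Phi}\,n\log(n/\eps)\right).
\]
\end{theorem}
\begin{proof}
Take $d=D\ge\beta\Delta\Phi$ and $K=e^D$. By Lemma~\ref{le:warm}, at the price of $\lceil n\log(2n/\eps)\rceil$ steps and an error $\eps/2$, we may start from a density $f$ with $V=\pi(f^2)\le e^{2nD}$. The quantity $V$ never increases along the chain.

We first show that $O(K)$ steps bring $V$ down to $4e^{20n^2}$ or less. There is nothing to prove unless $D>10n$. Suppose that $4e^u<V\le4e^{u+1}$ for an integer $u\in[20n^2,2nD]$, and let $g=(f-V/4)_+$. Markov's inequality gives $\pi(g\ne0)\le e^{-u}$. Since $g^2\ge f^2-fV/2$, we have $\pi(g^2)\ge V/2$. Also $\En(g)\le\En(f)$. By Lemma~\ref{le:small},
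\[
\pi\big((Pf)^2\big)\le\pi(fPf)=V-\frac{\En(f)}n\le V\left(1-\frac1{2nR(u)}\right).
\]
So $V$ spends at most $3nR(u)$ steps in this range. As $n<D/10$, the total is
\[
\sum_{20n^2\le u\le2nD}3nR(u)\le12n^22^n\left(2nD+2K(2n+1)e^{-10n}\right)=O(K).
\]

Now $\Ent f\le\log V\le21n^2$ by Jensen's inequality. By Lemma~\ref{le:hs}(b), another $\lceil Kn\log(42n^2/\eps^2)\rceil$ steps reduce the entropy to $\eps^2/2$. By Pinsker's inequality the distance from $\pi$ is then at most $\eps/2$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:lb}
For every $n\ge2$ and $\Delta\ge0$ there is a potential game with two strategies per player and $\Delta\Phi=\Delta$ such that, for all $\beta\ge0$ and $0<\eps\le1/4$,
\[
\tm(\eps)=\Omega\left(e^{\beta\Delta}\,n\log(n/\eps)\right).
\]
\end{theorem}
\begin{proof}
On $\{0,1\}^n$ let $\Phi(\x)$ be $0$ if $\sum_ix_i$ is even and $\Delta$ if it is odd. Put $K=e^{\beta\Delta}$ and $p=1/(1+K)$. The selected player switches with probability $p$ in an even profile, and with probability $1-p$ in an odd one.

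The function $f(\x)=(-1)^{x_1}$ has variance $1$ and $\En(f)=4p(1-p)\le\min\{1,4/K\}$. Hence $\tr-1\ge nK/8$, and~\eqref{eq:rel} gives $\tm(\eps)=\Omega(Kn\log(1/\eps))$. It remains to prove that $\tm=\Omega(Kn\log n)$ for $n\ge200$.

Start at $\mathbf0$ and let $J$ be the number of switches in the first $t\le Kn\log n/128$ steps. At least half of the switches leave an even profile, so $\E J\le2tp$. Thus $J\le n\log n/16$ with probability at least $3/4$. The times of the switches are independent of the selected players, so given $J$ the profile is that of a simple random walk after $J$ steps. For $W=\sum_i(-1)^{x_i}$ and $J\le n\log n/16$ this gives
\begin{gather*}
\E[W\mid J]=n(1-2/n)^J\ge n^{3/4},\\
\Var(W\mid J)=n+n(n-1)(1-4/n)^J-n^2(1-2/n)^{2J}\le n.
\end{gather*}
Under $\pi$ the coordinates are uniform and pairwise independent, so $W$ has mean $0$ and variance $n$. Chebyshev's inequality for the event $W\ge n^{3/4}/2$ shows that the distance from $\pi$ is at least $\frac34-7n^{-1/2}>\frac14$.
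\end{proof}

\smallskip\noindent{\it Remark.}
Replacing each strategy by $m/2$ identical copies gives the same lower bound for every even $m$, because the chain above is a projection of the new one.

\section{Games with bounded local variation}\label{sec:local}
In this section $\G$ is any game with $\beta\delta\le d$, and the chain need not be reversible. Two copies of the chain end in the same profile if they make the same choices at the $n$ final updates. We force them to do so, and then estimate the cost of this change of measure.

\subsection{Steering two copies}
Fix starting profiles $\x,\y$ and a complete schedule of length $t$. A \emph{steering} is a process $(X_s,Y_s)_{s\le t}$ started at $(\x,\y)$ and built as follows. At an update that is not final, the two copies follow the logit rule independently. At the $j$-th final update, of player $i$ say, we choose as a function of the past:
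\begin{itemize}
\item positive distributions $p_j,q_j$ and a distribution $r_j$ on a finite set of \emph{signals};
\item a random map from signals to $S_i$ that sends $p_j$ to $\sigma_i(\cdot\mid X)$ and $q_j$ to $\sigma_i(\cdot\mid Y)$, where $X,Y$ are the current profiles.
\end{itemize}
We draw a signal $a_j$ from $r_j$, apply the map once, and give the resulting strategy to player $i$ in both copies. Thus $X_t=Y_t$. The \emph{cost} of the first $k$ final updates is
\[
M_k=\max\left\{\prod_{j\le k}\frac{r_j(a_j)}{p_j(a_j)},\ \prod_{j\le k}\frac{r_j(a_j)}{q_j(a_j)}\right\}.
\]
If the signals were drawn from $p_j$ instead, $X$ would be the logit dynamics with the given schedule. The first product is the density of the steering with respect to that law, up to any time at which exactly $k$ final updates have occurred. The second product plays the same role for $Y$.

\begin{lemma}\label{le:kill}
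Let $\gamma_0,\dots,\gamma_n$ be positive numbers and let $k_0\ge0$ be such that $\gamma_k\le100$ for $k\le k_0$. Suppose that for all $\x,\y$ and all complete schedules there is a steering in which, with probability at least $3/4$, $M_k\le\gamma_k$ for all $k$. Then
\[
\tm=O(n\log n+\Sigma),\qquad\text{where}\quad\Sigma=n\sum_{k_0<k\le n}\frac{\gamma_k}k .
\]
\end{lemma}
\begin{proof}
Fix $\x\ne\y$ and let $\nu_s^+,\nu_s^-$ be the positive and negative parts of $P^s(\x,\cdot)-P^s(\y,\cdot)$. Both have mass $\tv{P^s(\x,\cdot)-P^s(\y,\cdot)}$. Let $\kappa_s\ge0$ be the decrease of this mass at step $s$.

We have $\nu_s^+\le\nu_{s-1}^+P$. Using independent coins, let a copy $X$ started at $\x$ survive its arrival at $\z$ at time $s$ with probability $\nu_s^+(\z)/(\nu_{s-1}^+P)(\z)$, where $0/0=0$, and kill it otherwise. For the true chain, induction shows that the surviving mass at time $s$ is $\nu_s^+$. So the killing time $\tau$ satisfies $\Prob(\tau=s)=\kappa_s$. Define the killing time $\tau'$ of $Y$ in the same way from $\nu^-$. Since $\nu_t^+$ and $\nu_t^-$ have disjoint supports, two copies that agree at time $t$ cannot both be alive.

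Let $I$ be a schedule of length $t\ge t_0=\lceil n\log(3n)\rceil$, and let $k(s)$ be the number of players not selected after time $s$. If $I$ is complete, then $k(s)$ is the number of final updates up to time $s$. Apply the killing rules to the steering; one of its copies is killed by time $t$. The event $\{\tau=s,\ M_{k(s)}\le\gamma_{k(s)}\}$ is determined at time $s$, so its probability in the steering is at most $\gamma_{k(s)}\Prob(\tau=s\mid I)$, where $\Prob$ refers to the true chain. The same holds for $\tau'$. Therefore
\[
\frac34\le\sum_{s=1}^t\gamma_{k(s)}\big(\Prob(\tau=s\mid I)+\Prob(\tau'=s\mid I)\big).
\]
Average over $I$, which is complete with probability at least $2/3$. The conditional probabilities depend only on the first $s$ entries of $I$, and $k(s)$ depends only on the others. If $N_j$ is the number of players not selected in $j$ steps, we get
\begin{equation}\label{eq:renew}
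\frac14\le\sum_{s=1}^t\kappa_s\,\E\gamma_{N_{t-s}}\le\sum_{s=1}^t\kappa_s\big(100+h(t-s)\big),\qquad h(j)=\E\left[\gamma_{N_j}1_{N_j>k_0}\right].
\end{equation}
The process $N_j$ spends an expected time $n/k$ at each $k\ge1$, so $\sum_{j\ge0}h(j)=\Sigma$. Sum~\eqref{eq:renew} over $t_0<t\le t_0+T$, where $T=\lceil\Sigma\rceil+1$. This gives $T/4\le101\,T\sum_{s\le t_0+T}\kappa_s$. So at time $t_0+T$ the distance between the two chains is at most $1-1/404$, for all $\x,\y$.
\end{proof}

\subsection{The upper bound}
The next lemma is the core of the section. Its steering pulls the log-likelihood ratio of the two copies toward zero, in the way a Brownian bridge is pulled toward its endpoint.

\begin{lemma}\label{le:bridge}
For all $\x,\y$ and all complete schedules there is a steering with the following properties.
\begin{enumerate}
\item[(a)] If $d\ge1/100$, then $M_k\le e^Bn^{Cd}$ for all $k$.
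\item[(b)] If $d<1/100$, then with probability at least $3/4$ we have $M_k\le C\ell^{1+Cd}e^{B-3(n-k)b/4}$ for all $k$, and $M_k\le100$ for all $k\le d^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The signals are the strategies themselves, so $p_j$ and $q_j$ are the two logit distributions. Let $G_j$ be their function from Lemma~\ref{le:flat}, and put
\[
b_j=\sup_{0<w<1}\frac{-G_j(w)}{4w(1-w)}\in[0,b],\qquad
\lambda_j=\log\frac{p_j(a_j)}{q_j(a_j)},\qquad\Lambda_k=\sum_{j\le k}\lambda_j .
\]
The possible values of $\lambda_j$ lie in an interval of length $2d$ that contains $0$. Take $(A,\rho)=(d,1)$ in case~(a) and $(A,\rho)=(10^5,1-48d)$ in case~(b). Define
\[
B_k=B-\sum_{j\le k}b_j\ge(n-k)b,\qquad V_k=A+8\rho B_k .
\]
Both $b_j$ and $V_j$ are known before $a_j$ is drawn. Let $\eta_j$ be the point of $[-\frac12,\frac12]$ closest to $\Lambda_{j-1}/V_j$, and steer with
\[
r_j\propto p_j^{\,1/2-\eta_j}q_j^{\,1/2+\eta_j}.
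\]

\emph{A bound along every path.} Let $U(\Lambda,V)=\max_{|\eta|\le1/2}(\eta\Lambda-V\eta^2/2)$. Then $U\ge0$ and $U\ge|\Lambda|/2-V/8$. The derivative of $U$ in $\Lambda$ is the maximizing $\eta$, which is $(1/V)$-Lipschitz in $\Lambda$. Hence
\[
U(\Lambda_j,V_j)\le U(\Lambda_{j-1},V_j)+\eta_j\lambda_j+\frac{\lambda_j^2}{2V_j}
\le U(\Lambda_{j-1},V_{j-1})+4b_j\eta_j^2+\eta_j\lambda_j+\frac{\lambda_j^2}{2V_j},
\]
where the second step uses $V_{j-1}-V_j\le8b_j$. By the definition of $b_j$,
\[
\log\frac{r_j(a_j)}{\sqrt{p_j(a_j)q_j(a_j)}}=-\eta_j\lambda_j-G_j(\tfrac12-\eta_j)\le-\eta_j\lambda_j+b_j-4b_j\eta_j^2 .
\]
Add these two inequalities and sum over $j\le k$. With $Q=\sum_{j\le n}\lambda_j^2/(2V_j)$ we obtain
\begin{equation}\label{eq:path}
\log M_k\le B-B_k+\frac{|\Lambda_k|}2-U(\Lambda_k,V_k)+Q .
\end{equation}

\emph{Case (a).} The right-hand side of~\eqref{eq:path} is at most $B-B_k+V_k/8+Q=B+d/8+Q$. Here $b\ge cd$, so $Q\le2d^2\sum_{s=0}^{n-1}(d+8bs)^{-1}\le Cd\log n$, as required.

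\emph{Case (b).} Given the past, $\lambda_j$ has mean $G_j'$, variance $G_j''$ and third central moment $G_j'''$, all evaluated at $\frac12-\eta_j$. The same is true at any $w\in[0,1]$ for the corresponding geometric mean of $p_j$ and $q_j$. Since the range of $\lambda_j$ is at most $2d$, on $[0,1]$ we have $G_j''\le d^2$ and $|G_j'''|\le2dG_j''$. Since $G_j(0)=G_j(1)=0$, we also have $|G_j'|\le d^2$, and $8b_j$ lies between the minimum and the maximum of $G_j''$. It follows that $|G_j''-8b_j|\le8b_j(e^{2d}-1)\le24db_j$. The function $G_j(w)+4b_jw(1-w)$ vanishes at $0$ and $1$, so its derivative is at most $12db_j$ in absolute value. That is,
\begin{equation}\label{eq:drift}
\big|\E[\lambda_j\mid\text{past}]+8b_j\eta_j\big|\le12db_j .
\end{equation}
We will also use $\rho\ge1/2$ and $b\ge d^2/9$, which give
\begin{equation}\label{eq:sumV}
\sum_{s=0}^{n-1}\frac{d^2}{(A+8\rho bs)^2}\le\frac3A .
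\end{equation}
We now check three events.

First, let $\xi_j=\Lambda_j/V_j$ and $h=8b_j/V_j\le1$. If $|\xi_{j-1}|\le1/16$, then $\eta_j=\Lambda_{j-1}/V_j=(1+\rho h)\xi_{j-1}$ and $\xi_j=\eta_j+\lambda_j/V_j$. By~\eqref{eq:drift},
\begin{align*}
\big|\E[\xi_j\mid\text{past}]\big|&\le(1-h)(1+\rho h)|\xi_{j-1}|+\tfrac32dh\\
&\le(1-48dh)|\xi_{j-1}|+\tfrac{48dh}{32}\le\max\left\{|\xi_{j-1}|,\tfrac1{32}\right\}.
\end{align*}
The function $\psi(\xi)=(|\xi|-\frac1{32})_+^2$ has a $2$-Lipschitz derivative, so $\E[\psi(\xi_j)\mid\text{past}]\le\psi(\xi_{j-1})+d^2/V_j^2$. Stop at the first $j$ with $|\xi_j|>1/16$. By~\eqref{eq:sumV}, such a $j$ exists with probability at most $32^2\cdot3/A<0.04$.

Second, $\E[\lambda_j^2\mid\text{past}]\le d^2+d^4$. So the sum of the conditional means of the terms of $Q$ is at most
\[
\sum_{s=0}^{n-1}\frac{d^2+d^4}{2(A+8\rho bs)}\le1+\frac{d^2+d^4}{16\rho b}\log(1+nd^2)\le1+(1+Cd)\log\ell .
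\]
Here we used $8b=d^2(1+O(d^2))$ and $1+nd^2\le\ell^2$. The $j$-th term of $Q$ lies in $[0,2d^2/V_j]$, so by~\eqref{eq:sumV} the martingale part of $Q$ has variance at most $3d^2/A$. Hence $Q\le2+(1+Cd)\log\ell$ except with probability $0.01$.

Third, each $r_j$ is flat. By Lemma~\ref{le:flat}, each of the two products in $M_k$ is a submartingale with mean at most $\cosh^{2k}d\le e^{kd^2}$. By Doob's inequality, $M_k\le100$ for all $k\le d^{-2}$, except with probability $2e/100<0.06$.

Outside the three exceptional events, $|\Lambda_k|/2\le V_k/32\le A/32+B_k/4$ for all $k$. Then~\eqref{eq:path} gives $\log M_k\le B-\frac34(n-k)b+(1+Cd)\log\ell+C$.
\end{proof}

With two strategies the signals can be made symmetric, and the factor $\ell^{Cd}$ disappears.

\begin{lemma}\label{le:binary}
If every player has at most two strategies and $d\ge1/\log n$, then the hypothesis of Lemma~\ref{le:kill} holds with $k_0=0$ and $\Sigma=O(ne^{n'b}/\ell)$.
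\end{lemma}
\begin{proof}
For $j<n$ we use the signals $\pm1$, with $p_j(a)=q_j(-a)=e^{da/2}/(2\cosh(d/2))$. Let $\alpha=1/(1+e^d)$. The probabilities that the two copies give to one of two strategies form a point of $[\alpha,1-\alpha]^2$. The points that can be realized by random maps form a convex set containing $(0,0)$, $(1,1)$, $(\alpha,1-\alpha)$ and $(1-\alpha,\alpha)$. This set contains the square, so the required map exists. At the $n$-th final update the copies agree on all other players. There we take $r_n=p_n=q_n$ to be their common logit distribution, and $M_n=M_{n-1}$.

Let $R=\lceil1/d\rceil\le1+\log n$ and $W_k=a_1+\dots+a_k$. Choose the $r_j$ so that $(a_1,\dots,a_{n-1})$ is uniform on the set $\{|W_{n-1}|\le R\}$. This set contains a fraction at least $c/\ell$ of all sign vectors, so
\begin{equation}\label{eq:bin}
M_k\le C\ell\,e^{kb+d|W_k|/2}\qquad(k\le n-1).
\end{equation}
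For $k=n-1$ the right-hand side is at most $\gamma=C\ell e^{n'b}$. Indeed, $dR\le2$ if $d<1$. If $d\ge1$, then $W_{n-1}=0$ for odd $n$, and $e^{d|W_{n-1}|/2}\le2e^b$ for even $n$. Each product in $M_k$ is a conditional expectation of the corresponding product in $M_{n-1}$, so $M_k\le\gamma$ for all $k$. This proves the lemma for bounded $n$, and we now assume that $n$ is large.

Let $\bar a_s$ be the average of the last $s$ of the signals $a_1,\dots,a_{n-1}$. By exchangeability, $(\bar a_s)$ is a reverse martingale with $\E\bar a_s^2\le1/s+R^2/(n-1)^2$. Also $d/b\le CR$. By Doob's inequality there is an $s_0=O(R^2)$ such that, with probability at least $3/4$, $|\bar a_s|\le b/d$ for all $s\ge s_0$. On this event~\eqref{eq:bin} gives $M_{n-1-s}\le\gamma e^{-sb/2}$ for $s\ge s_0$.

Take these bounds as the $\gamma_k$, with $\gamma_0=1$. The indices $k>n/2$ contribute $O(\gamma(s_0+1/b))=O(\gamma R^2)$ to $\Sigma$. The others contribute at most $\gamma n(1+\log n)e^{-(n/2-1)b/2}=O(\gamma)$, because $b\ge c/\log^2n$. Finally $R\ell=O(\sqrt n)$, so $\gamma R^2=O(ne^{n'b}/\ell)$.
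\end{proof}

\begin{theorem}\label{th:local}
For every $n$-player game with $\beta\delta\le d$,
\[
\tm=O\left(n\log n+\ell^{Cd}\cdot\frac n\ell\cosh^n(d/2)\right).
\]
If $d\le1/\log n$, or if every player has at most two strategies, then
\[
\tm=O\left(n\log n+\frac n\ell\cosh^{n'}(d/2)\right).
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{le:kill} to the steering of Lemma~\ref{le:bridge}. If $d\ge1/100$, take $k_0=0$ and $\gamma_0=1$. Then $\Sigma\le n(1+\log n)e^Bn^{Cd}$. This is at most $ne^B\ell^{Cd-1}$ with a larger $C$, because $\log n=O(\log\ell)$ in this range.

If $d<1/100$, take $k_0=\min\{n,\lfloor d^{-2}\rfloor\}$. Either $\Sigma=0$, or $nd^2>1$ and hence $B\ge\ell^2/36$. In the second case the indices $k>n/2$ contribute
\[
O\left(\ell^{1+Cd}e^B/b\right)=O\left(ne^B\ell^{Cd-1}\right).
\]
For the other indices we have $\sum_{k_0<k\le n/2}1/k\le nd^2\le\ell^2$, so they contribute $O(n\ell^{3+Cd}e^{5B/8})$. This is also $O(ne^B\ell^{Cd-1})$, since $\ell^4e^{-3B/8}$ is bounded.

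For $d\le1/\log n$ both $\ell^{Cd}$ and $\cosh(d/2)$ are bounded, and the second statement follows from the first. For two strategies and larger $d$ it follows from Lemmas~\ref{le:kill} and~\ref{le:binary}.
\end{proof}

\subsection{The lower bound}
On $\{0,1\}^n$ let $L(\x)=\sum_{i\le n'}x_i-n'/2$, which is an integer. The slow game rewards a large majority of either kind. We allow the reward to be capped, since Section~\ref{sec:both} will need this.

\begin{theorem}\label{th:locallb}
Let $\beta,d>0$ and $0\le D\le\infty$, and let $Z$ be the mean of $e^{\min\{d|L|,D\}}$ under the uniform measure. There is an $n$-player potential game with two strategies per player, $\beta\delta\le d$ and $\beta\Delta\Phi\le D$, such that
\[
\tm=\Omega\left(n\log n+nZ/\ell\right).
\]
For $D=\infty$ we have $Z\ge\cosh^{n'}(d/2)$, so the second bound of Theorem~\ref{th:local} is optimal.
\end{theorem}
\begin{proof}
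Let $-\beta\Phi=\min\{d|L|,D\}$ and $R=\lceil1/d\rceil$, and let $g$ be $L/R$ truncated to $[-1,1]$. By symmetry $\pi(g)=0$. On the set $\{|L|<R\}$ we have $e^{-\beta\Phi}\le e$, and this set has uniform measure at most $\min\{1,CR/\sqrt n\}$. Therefore $\Var_\pi g\ge1-e/Z$. Every edge along which $g$ changes has an endpoint in this set, so~\eqref{eq:edges} gives
\[
\En(g)\le\frac n{R^2}\,\pi(|L|<R)\le\frac{C\sqrt n}{RZ}.
\]
Hence $\tr\ge c\sqrt nR(Z-e)$, and $\sqrt nR\ge n/\ell$. By Theorem~\ref{th:lb}, the constant potential has $\tm=\Omega(n\log n)$. By~\eqref{eq:rel}, the slower of these two games satisfies the claim. For $D=\infty$, $Z$ is at least the mean of $e^{dL}$, which is $\cosh^{n'}(d/2)$.
\end{proof}

\smallskip\noindent{\it Remark.}
For $nd^2\le\log^2n$ and $n\to\infty$, the worst-case mixing time is thus
\[
\Theta\left(n\log n+\frac{n\,e^{nd^2/8}}{1+d\sqrt n}\right).
\]
The worst case is monotone in $d$. It follows that all games with $\beta\delta\le d$ mix in $O(n\log n)$ steps if and only if $nd^2\le8\log\log n+4\log\log\log n+O(1)$. They all mix in polynomial time if and only if $nd^2=O(\log n)$.

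\section{A bound in terms of both variations}\label{sec:both}
For $0<d\le D<\infty$, let $T(n,D,d)$ be the supremum of $\tm$ over all $n$-player potential games with $\beta\Delta\Phi\le D$ and $\beta\delta\le d$. The condition $d\le D$ loses nothing, since $\delta\le\Delta\Phi$. Put
\[
F_n=\min_{0\le\theta\le1}\left\{(1-\theta)D+n\log\cosh(\theta d/2)\right\}.
\]
The derivative of this expression at $\theta=0$ is $-D$. So the minimizer is positive, and $F_n<D$.

\begin{theorem}\label{th:both}
For all $n\ge2$ and $0<d\le D$,
\[
\big|\log T(n,D,d)-F_n\big|\le C\left(1+\frac{F_n}n\right)\log n .
\]
\end{theorem}
\begin{proof}
\emph{The upper bound.} Let $\theta$ be the minimizer. At inverse noise $\theta\beta$, Theorem~\ref{th:local} and~\eqref{eq:rel} give $\tr^{\theta\beta}\le n^{C(1+\theta d)}\cosh^n(\theta d/2)$. By Lemma~\ref{le:hs}(a), $\tr^\beta\le n^{C(1+\theta d)}e^{F_n}$. Lemma~\ref{le:warm} with $\eps=1/8$ and~\eqref{eq:rel} then give
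\[
\tm\le\lceil n\log(8n)\rceil+\lceil\tr^\beta(nd+\log4)\rceil\le(1+d)\,n^{C(1+\theta d)}e^{F_n}.
\]
It remains to bound $\theta d$ and $1+d$ in terms of $F_n$. From $F_n\ge n(\theta d/2-\log2)$ we get $\theta d\le C(1+F_n/n)$. From $F_n\ge(1-\theta)d+2(\theta d/2-\log2)=d-\log4$ we get $\log(1+d)\le\log n+d/n\le\log n+F_n/n+1$.

\emph{The lower bound.} Let $H$ be the binary entropy function, with natural logarithms. For $0\le y\le n'/2$ put $J(y)=n'\big(\log2-H(\frac12+\frac y{n'})\big)$. This function is convex, and $\max_y\{sy-J(y)\}=n'\log\cosh(s/2)$ for $s\ge0$. By the minimax theorem,
\[
F_{n'}=\min_\theta\max_y\left\{(1-\theta)D+\theta dy-J(y)\right\}=\max_y\left\{\min\{dy,D\}-J(y)\right\}.
\]
Rounding the maximizing $y$ up to an integer increases $J$ by at most $n'H(1/n')\le\log(en)$. For integer $y$, the standard estimate of binomial coefficients shows that the event $L=y$ has uniform measure at least $e^{-J(y)}/(n+1)$. So the quantity $Z$ of Theorem~\ref{th:locallb} is at least $e^{F_{n'}}/(en(n+1))$, and $\log T\ge F_{n'}-C\log n$. Finally, $F_{n'}\ge(1-1/n)F_n$.
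\end{proof}

\smallskip\noindent{\it Remark.}
Whenever $F_n=O(n)$, and in particular whenever $d=O(1)$, the theorem determines $T$ up to a polynomial factor in $n$. The inequality $\log\cosh x\le x^2/2$ gives two explicit bounds: $F_n\le nd^2/8$ always, and $F_n\le D-2D^2/(nd^2)$ when $D\le nd^2/4$.

\section{Conclusions and open problems}\label{sec:concl}
For potential games, the worst-case mixing time as a function of $n$, $\beta\Delta\Phi$ and $\eps$ is now known up to a constant factor. The same is true as a function of $n$ and $\beta\delta$, for all games, if there are two strategies per player or if $\beta\delta\le1/\log n$.

With more strategies and larger $\beta\delta$, we have not removed the factor $\ell^{Cd}$ from Theorem~\ref{th:local}. Our steering must allow the pair $(p_j,q_j)$ to depend on the whole past. Adaptivity is known to matter for such pairs in the privacy setting~\cite{ddr}, but we do not know whether a game can exploit it. It would also be interesting to determine $T(n,D,d)$ up to a constant factor.

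Auletta et al.~\cite{afppp} ask for one bound that matches both their estimate for small $\beta$ and their estimate for large $\beta$. The latter is expressed through the largest potential barrier of the given game. Theorem~\ref{th:both} covers all $\beta$ with one exponent, optimal in terms of $\Delta\Phi$ and $\delta$, but it does not see this barrier. Their question remains open in that finer form.

\end{document}
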